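\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Uniform asymptotics for real solutions of the inhomogeneous Painlev\'e II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the real solutions of
$$u''=2u^3+xu-\alpha,\qquad \alpha\in\mathbb R,$$
as $x\to-\infty$, with no condition at $+\infty$. We prove asymptotic formulas with error $O((-x)^{-3/2})$ that remain valid at the poles and are uniform in the Stokes multiplier $s$ on the whole set $|s|\neq1$. Thus $s$ may tend to infinity, or to the unit circle from either side, at any rate. For the singular solutions that decay at $+\infty$, we also find the asymptotic position of the $n$-th real pole, with its exact index.
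\end{abstract}

\section{Introduction and statement of results}

The second Painlev\'e equation (PII)
\begin{equation}\label{PII}
u''=2u^3+xu-\alpha
\end{equation}
governs self-similar dispersive waves and the edge statistics of random matrices. Its solutions are meromorphic, and their poles are simple with residue $\pm1$; see \cite{FIKN}. We take $\alpha$ real and call a solution real if it is real on the real axis.

The best known real solutions are those that decay at $+\infty$. For $k\in\mathbb R$, let $u(x;\alpha,k)$ be the solution with Flaschka--Newell Stokes multipliers $s_1=\bar s_3=-\sin\pi\alpha-ik$ and $s_2=0$. It depends analytically on $k$, and as $x\to+\infty$
\begin{equation}\label{plus}
u(x;\alpha,k)=O(1/x),\qquad u(x;\alpha,k)-u(x;\alpha,k')\sim(k-k')\Ai(x);
\end{equation}
see \cite{FIKN,IK}, and \cite{Hu} for half-integer $\alpha$. The solutions with $|k|<|\cos\pi\alpha|$ are of Ablowitz--Segur type \cite{DH1,DH2}, and those with $|k|=|\cos\pi\alpha|$ are of Hastings--McLeod type \cite{CKV,HM}. For fixed $|k|>|\cos\pi\alpha|$, Hu \cite[Thm.~1]{Hu} proved that
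\begin{equation}\label{Hu}
u(x;\alpha,k)=\frac{\sqrt{-x}}{\sin\{\frac23(-x)^{3/2}+\frac34d^2\ln(-x)+\phi\}+O((-x)^{-3/2})}+O(1/x)
\end{equation}
as $x\to-\infty$ away from the zeros of the denominator, where
\begin{equation}\label{conn}
d^2=\frac{\ln(|s_1|^2-1)}{\pi},\qquad
\phi=\frac32d^2\ln2-\arg\Gamma\Big(\frac12+\frac{id^2}2\Big)-\arg s_1 .
\end{equation}
These formulas are due to Kapaev \cite{K}, and Bothner and Its \cite{BI} had proved them for $\alpha=0$. Kapaev also treated fixed Stokes data with $s_2\ne0$. A recent account, with higher-order terms and tau functions, is \cite{ILTZ}.

Formula \eqref{Hu} is not uniform as $|s_1|\to1$ or $|s_1|\to\infty$. Put
\begin{equation}
s=s_1,\qquad t=(-x)^{3/2},\qquad \beta=-\frac1{2\pi}\ln\big||s|^2-1\big|,\qquad \beta_*=\frac{\sqrt2}{3\pi}.
\end{equation}
The closest uniform results are those of Bothner \cite{B}, for $\alpha=0$ and $|s|<\sqrt2$. For $0<\beta\le(\beta_*-\delta)t$ he approximates $u/\sqrt{-x}$ by an elliptic function, away from the poles and with error $O(t^{-2/5})$. He also treats $\beta\ge\beta_*t-O(1)$, and a further strip of logarithmic width when $|s|<1$. The ``Stokes region'' in between is left open there. See \cite{B2,BB} for related results on the Airy determinant, and \cite{MY} for the analogous transition for Painlev\'e III.

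Here we treat all real $\alpha$ and all $|s|\ne1$, including the poles and the Stokes region, with error $O(1/t)$ throughout.

\subsection{Our results}

In Section \ref{sec:lin} we attach a number $s$ to every real solution. For $u(x;\alpha,k)$ it equals $-\sin\pi\alpha-ik$ (Lemma \ref{lem:ident}).

Let $f(h)=\re\big[h\,{}_2F_1(\frac14,\frac34;2;h)\big]$, which is an increasing bijection of $\mathbb R$. For $x<0$ and $c\in\mathbb R$ set
\begin{equation}\label{bnu}
h=\frac{4c}{x^2},\qquad b=\frac t8f(h),\qquad \nu=\frac t{8\sqrt2}f(1-h).
\end{equation}
For given $x$, each of $c,h,b,\nu$ determines the others, and $h=1$ corresponds to $b=\beta_*t$. Define
\begin{equation}
\Omega(x,b)=2\pi\nu-b\ln|b|+b\quad(h<1),\qquad
\Lambda(x,\nu)=\pi b-\nu\ln|\nu|+\nu\quad(h>0).
\end{equation}
Both functions are analytic, and for small $b/t$ and $\nu/t$, respectively,
\begin{equation}\label{small}
\Omega=\tfrac23t-b\ln(8t)+O(b^2/t),\qquad
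\Lambda=\tfrac{\sqrt2}3t-\nu\ln(4\sqrt2\,t)+O(\nu^2/t).
\end{equation}
For $h<1$, define $A>0$ and $m\in(-1,1)$ by $x=-(1+m)A^2$ and $c=mA^4$. The elliptic integrals $K,K'$ and the Jacobi functions $\sn$ and $\ns=1/\sn$ have parameter (squared modulus) $m$. Note that $A^{-3}\le 2^{3/2}/t$.

In the theorems below, $\delta>0$ is arbitrary. The constants $t_0$ and $C$ depend only on $\delta$ and on a bound for $|\alpha|$. They do not depend on the solution.

\begin{theorem}\label{T1}
Let $u$ be a real solution of \eqref{PII} with $|s|\ne1$. Let $t\ge t_0$ and $-\infty<\beta\le(\beta_*-\delta)t$, and determine $A,m$ by $b=\beta$.
\begin{itemize}
\item[(a)] If $|s|>1$, then
\begin{equation}\label{T1a}
\Big|\frac A{u(x)}-\sn\frac{2K\Phi}\pi\Big|\le\frac C{A^3},\qquad
\Phi=\Omega(x,\beta)-\arg\Gamma(\tfrac12-i\beta)-\arg s .
\end{equation}
\item[(b)] If $|s|<1$, then
\begin{equation}\label{T1b}
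\Big|\frac{u(x)}A-\sqrt m\,\sn\frac{2K\Phi}\pi\Big|\le\frac C{A^3},\qquad
\Phi=\Omega(x,\beta)-\arg\Gamma(1-i\beta)-\arg s-\frac\pi4 .
\end{equation}
\end{itemize}
\end{theorem}

For fixed $|s|>1$ we have $m=O(1/t)$ and $d^2=-2\beta$, so \eqref{small} and \eqref{T1a} give
\begin{equation}\label{fixed}
\frac{\sqrt{-x}}{u(x)}=\sin\Big\{\frac23t+\frac34d^2\ln(-x)+\phi\Big\}+O(1/t).
\end{equation}
This is \eqref{Hu} with no excluded set and no restriction on $s_2$. The order of the error in \eqref{T1b} cannot be improved: the solution $u(x;1,0)=1/x$ has $s=m=0$ and $u/A=-A^{-3}$.

Near $\beta=\beta_*t$ the period of the elliptic function diverges, and we describe $u$ through its \emph{nodes}, that is, its real zeros and poles. Fix a value of $\arg s$ and put
$$G_\theta(\nu)=\Gamma\Big(\nu+\frac{1+\theta}2\Big)\Gamma\Big(\nu+\frac{1-\theta}2\Big).$$
For $n\in\mathbb Z$ let
\begin{equation}
\epsilon_n=(-1)^{n+1},\qquad \nu_n=\frac n2+\frac{\arg s}{2\pi},\qquad
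\lambda_n=\frac{|s|^2-1}{2\pi}\,G_{\alpha+\epsilon_n/2}(\nu_n).
\end{equation}
When $\lambda_n$ is finite, let $x_n<0$ be the solution, if there is one, of
\begin{equation}\label{xn}
2\Lambda(x_n,\nu_n)+\ln|\lambda_n|=0 .
\end{equation}
It is unique because $\Lambda$ decreases in $x$. We also write $\tau=\frac23t$, $\tau_0=\frac23t_0$ and $u(x)=\sqrt{-x}\,v(\tau)$, and we denote the chordal distance on the Riemann sphere by $\chi$.

\begin{theorem}\label{T2}
Let $u$ be a real solution of \eqref{PII} with $|s|\neq1$, and let $\mathcal R=\{x<0:\ t_0\le t\le\beta/\delta\}$.
\begin{itemize}
\item[(a)] If $x_n\in\mathcal R$, then $u$ has a node within $Cx_n^{-2}$ of $x_n$. Conversely, every node in $\mathcal R$ is within $Cx_n^{-2}$ of some $x_n$. The node is a pole with residue $\epsilon_n$ if $\lambda_n>0$, and a simple zero with $\sgn u'=\epsilon_n$ if $\lambda_n<0$. The label $n$ increases by one from each node in $\mathcal R$ to the next one on its left.
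\item[(b)] Suppose that $x\in\mathcal R$ is not a node. Let $\tau_+$ be the first node of $v$ after $\tau$, and $\tau_-$ the last one in $[\tau_0,\tau)$. Then
$$\chi\big(v(\tau),V(\tau)\big)\le C/t .$$
Here $V$ is the unique solution of $V''=2V^3-V$ that has the sign of $v$ on $(\tau_-,\tau_+)$ and has nodes of the same kinds as $v$ at $\tau_\pm$. If $\tau_-$ does not exist, then $V$ has the sign of $v$, and $\sqrt2\,|V|$ is $\coth$ or $\tanh$ of $(\tau_+-\tau)/\sqrt2$, according as $\tau_+$ is a pole or a zero.
\end{itemize}
\end{theorem}

For $2\delta<\beta_*$, the two theorems together cover the whole half-line $t\ge t_0$, for all these solutions at once.

\begin{rmk}
The signs of the Gamma functions produce behavior that \eqref{Hu} does not show. For $\alpha=2$ and $k$ slightly larger than $1$, the first finite $\lambda_n$ is $\lambda_{-1}>0$. Next come $\lambda_0,\lambda_1<0$, and $\lambda_n>0$ for $n\ge2$. So $u(x;2,k)$ has two zeros between its first and second poles.
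\end{rmk}

\begin{rmk}
The solutions with $|s|=1$ form a proper analytic subset of the initial data. They are limits of the solutions above, along which $t_0$ and $C$ stay fixed. We do not state separate formulas for them.
\end{rmk}

Formula \eqref{Hu} involves $\phi$ only modulo $2\pi$. Uniformity allows us to show that the real number $\phi$ counts the poles. Since $u(x;-\alpha,-k)=-u(x;\alpha,k)$, we may take $k>0$.

\begin{theorem}\label{T3}
Let $k>|\cos\pi\alpha|$, and let $p_1>p_2>\cdots$ be all the real poles of $u(x;\alpha,k)$. Then $p_n$ has residue $(-1)^{n+1}$ for every $n\geq1$. Take $\arg s\in(-\pi,0)$ and the continuous branch of $\arg\Gamma(\frac12-i\beta)$ that vanishes at $\beta=0$. Then $|\Phi(p_n)-n\pi|\le CA^{-3}$ whenever $p_n$ is in the range of Theorem \ref{T1}. In particular, for fixed $\alpha$ and $k$,
$$\frac23(-p_n)^{3/2}+\frac34d^2\ln(-p_n)+\phi=n\pi+O(1/n).$$
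\end{theorem}

The proofs use the reduction of the linear problem at a pole to an anharmonic oscillator. This idea goes back to Its and Novokshenov \cite{IN}; see also Masoero \cite{M} and Bertola, Chavez-Heredia and Grava \cite{BCG}. Gamma-function corrections for double wells are classical \cite{Co,DP}. We obtain them with uniform errors from Wronskian identities and the maximum principle, so that no local parametrix is needed.

\subsection{The linear problem for PII}\label{sec:lin}

With $w=u'-u^2-x/2$, equation \eqref{PII} is the compatibility condition of the Jimbo--Miwa pair \cite{JM}
\begin{equation}\label{Lax}
Y_z=\begin{pmatrix}z^2+w+\frac x2&z-u\\-2w(z+u)-2\alpha-1&-z^2-w-\frac x2\end{pmatrix}Y,\quad
Y_x=\frac12\begin{pmatrix}z+u&1\\-2w&-z-u\end{pmatrix}Y .
\end{equation}
Here $u$ may be complex. Let $\vartheta=z^3/3+xz/2-\theta\ln z$ with $\theta=\alpha+\frac12$. In the sector $\mathcal S_j=\{|\arg z-j\pi/3|<\pi/6\}$, $j\in\mathbb Z$, the first equation has a decaying solution $Y_j$. We normalize it by $Y_j\sim e^{\vartheta}(1,0)^T$ for odd $j$ and $Y_j\sim e^{-\vartheta}(0,1)^T$ for even $j$.

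Put $[j,l]=\det(Y_l,Y_j)$, so that $[j,j+1]=(-1)^j$. From now on $s_1$ and $s_3$ denote
\begin{equation}\label{sdef}
s_1=ie^{-i\pi\alpha}[-1,2],\qquad s_3=ie^{i\pi\alpha}[-2,1].
\end{equation}
They are entire functions of $(u,u')$. Moreover,
\begin{equation}\label{cross}
(-1)^{j+1}[j,j+3]=\frac{[j,j+3]\,[j+1,j+2]}{[j,j+1]\,[j+2,j+3]}
\end{equation}
is a cross-ratio of four of the lines $\mathbb CY_j$. The second equation in \eqref{Lax} preserves these lines, so $s_1$ and $s_3$ do not depend on $x$. For a real solution $s_3=\bar s_1$, and we put $s=s_1$. The Pl\"ucker identity gives
\begin{equation}\label{Pl}
s_1s_3-1=[-1,1]\,[2,-2],\qquad [-1,1]\,[0,2]=1+[-1,2].
\end{equation}

\begin{lemma}\label{lem:uniq}
If $s_1s_3\ne1$, at most one solution of \eqref{PII} has the data $(s_1,s_3)$.
\end{lemma}

\begin{proof}
Write $Y_{j+1}=Y_{j-1}+\sigma_jY_j$. By \eqref{Pl}, $\sigma_0\neq0$, and $Y_2$ is independent of $Y_4=e^{2\pi i\theta}Y_{-2}$. After a constant diagonal conjugation we have $\sigma_0=1$. The relations $[-1,2]=-1-\sigma_0\sigma_1$ and $[-2,1]=1+\sigma_{-1}\sigma_0$ then determine $Y_{-2},\dots,Y_2$ in the basis $Y_0,Y_1$. The relations $[2,3]=1$ and $[3,4]=-1$ determine $Y_3$. So all Stokes matrices are known. By Liouville's theorem they determine the first system in \eqref{Lax} up to the conjugation, and hence $u$ and $w$.
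\end{proof}

Section \ref{sec:model} introduces an autonomous equation and a quartic oscillator, which model PII and \eqref{Lax} near a pole. Section \ref{sec:wkb} computes the Stokes data of the oscillator. The theorems are proved in Section \ref{sec:proof}.

\section{Two model problems}\label{sec:model}

From now on $\rho$ is a large parameter. We say that $(x,c)$ is \emph{near} $(\hat x,\hat c)$ if $(x/\rho^2,c/\rho^4)$ lies in a sufficiently small complex neighborhood of that point, independent of $\rho$. In the applications $\rho=(|x|^2+|c|)^{1/4}$, so that finitely many neighborhoods suffice. All estimates are uniform for bounded $\alpha$. We write $c_0$ for positive constants, and
$$q(z)=z^4+xz^2+c,\qquad \E=x^2/4-c .$$

\subsection{The autonomous equation}

We first collect some classical facts \cite[Chs.~15, 19, 22]{DLMF}. Euler's integral
$$f'(h)=\re\,{}_2F_1(\tfrac14,\tfrac34;1;h)=\frac1{\pi\sqrt2}\re\int_0^1y^{-1/4}(1-y)^{-3/4}(1-hy)^{-1/4}dy$$
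shows that $f'>0$, that $f''>0$ for $h<1$, and that $f'\asymp|h|^{-1/4}$ at infinity. For $0<h<1$ we have $q=(z^2-A^2)(z^2-mA^2)$. The quadratic transformations of ${}_2F_1$ give $b_c=K/(\pi A)$ and $\nu_c=-K'/(2\pi A)$, and hence
\begin{equation}\label{periods}
\pi b=\int_{-A\sqrt m}^{A\sqrt m}\sqrt q\,dz,\qquad \pi\nu=\int_{A\sqrt m}^A\sqrt{-q}\,dz .
\end{equation}
These periods continue analytically wherever $c\,\E\ne0$, also across $x=0$. We denote the continuations by $\tilde b$ and $\tilde\nu$.

The function $f(1-h)-f(h)\ln|h|/(\pi\sqrt2)$ is analytic at $h=0$, where it equals
$$\frac{8\sqrt2}{3\pi}-\frac{1+\ln64}{\pi\sqrt2}\,h+O(h^2).$$
This gives \eqref{small}. It also shows that $b$ and $\Omega$ extend holomorphically near the real points with $\hat x\le0$, $\hat c<\hat x^2/4$, and that $\nu$ and $\Lambda$ do so near those with $\hat x\le0$, $\hat c>0$. The extensions satisfy
\begin{equation}\label{cont}
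2\pi\tilde\nu=\Omega+b\ln b-b,\qquad \pi\tilde b=\Lambda+\nu\ln\nu-\nu .
\end{equation}
On $(0,1)$, both $f(h)$ and $f(1-h)$ solve $16h(1-h)y''=3y$. Their Wronskian is constant, which gives $b_x\nu_c-b_c\nu_x=1/(4\pi)$. Therefore
\begin{equation}\label{der}
\Omega_x=-\frac{\pi A}{2K},\qquad be^{\Omega_b}=e^{-\pi K'/K},\qquad
\Lambda_x=\frac1{4\nu_c},\qquad \Lambda_\nu=\frac{\pi b_c}{\nu_c}-\ln|\nu| .
\end{equation}
Finally, $\Omega(\rho^2x,\rho^3b)=\rho^3(\Omega(x,b)-3b\ln\rho)$, and likewise for $\Lambda$. So near the respective points
\begin{equation}\label{sizes}
|\Omega_x|,|\Lambda_x|\asymp\rho,\quad \Omega_{xx},\Lambda_{xx}=O(\rho^{-1}),\quad
\Omega_{bb},\Lambda_{\nu\nu}=O(\rho^{-3}),\quad \Lambda_\nu=O(\ln\rho).
\end{equation}

Near a pole $p$ of $u$ with residue $\epsilon$ we use the standard coordinates $(\zeta,g)$; cf.\ \cite{GLS}. They are defined by
$$\zeta=1/u,\qquad u'+\epsilon(u^2+x/2)=a\zeta+g\zeta^2,\qquad a=\epsilon\alpha-\tfrac12 .$$
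Equation \eqref{PII} becomes the polynomial system
\begin{equation}\label{chart}
\zeta'=\epsilon+\zeta^2Z,\qquad g'=-(a+2g\zeta)Z,\qquad Z=\epsilon x/2-a\zeta-g\zeta^2 .
\end{equation}
We call $(p,c,\epsilon)$ the \emph{data} of the pole, where
\begin{equation}\label{cdef}
c=p^2/4-2\epsilon g(p)=\lim_{x\to p}\big(u'^2-u^4-xu^2+2\alpha u+u'/u\big).
\end{equation}
Each triple belongs to exactly one solution, and this solution depends holomorphically on $(p,c)$.

\begin{lemma}\label{lem:frozen}
Let $x_0=O(\rho^2)$, and let $U$ solve $U''=2U^3+x_0U$, with energy $c=U'^2-U^4-x_0U^2$. Assume one of the following.
\begin{itemize}
\item[(i)] $u$ and $U$ have the same Cauchy data at $x_0$, of sizes $O(\rho)$ and $O(\rho^2)$.
\item[(ii)] $u$ has a pole with data $(x_0,c,\epsilon)$, where $c=O(\rho^4)$, and $U$ has a pole at $x_0$ with residue $\epsilon$.
\end{itemize}
Then $\chi(u/\rho,U/\rho)=O(\rho^{-3})$ for complex $x=x_0+O(1/\rho)$. Corresponding poles of $u$ and $U$ there have equal residues and are $O(\rho^{-4})$ apart, and the parameter \eqref{cdef} at these poles is $c+O(\rho)$.
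\end{lemma}

\begin{proof}
Put $x=x_0+y/\rho$, and divide $u,u',\zeta,g$ by $\rho,\rho^2,\rho^{-1},\rho^4$. Then \eqref{PII}, the two systems \eqref{chart} and the changes of variables between them differ by $O(\rho^{-3})$ from those for $U$, in which $x=x_0$ and $a=0$. The function $U$ is meromorphic, so it stays in the union of the three charts. The lemma follows from analytic dependence on parameters and compactness.
\end{proof}

\subsection{The quartic oscillator}

Consider
\begin{equation}\label{osc}
y''=Q(z)y,\qquad Q=z^4+pz^2-2\theta z+c,\qquad\theta\in\mathbb R .
\end{equation}
In this context $x=p$ in $\vartheta$, $q$ and $\E$. Let $y_j$ be the solution with $y_j\sim z^{-1}\exp((-1)^{j+1}\vartheta)$ in $\mathcal S_j$, and put $\langle j,l\rangle=\frac12(y_jy_l'-y_j'y_l)$. Again $\langle j,j+1\rangle=(-1)^j$. Define the following entire functions of $(p,c)$:
$$P=e^{-i\pi\theta}\langle-1,2\rangle,\quad P^*=-e^{i\pi\theta}\langle-2,1\rangle,\quad
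D_\theta=-i\langle-1,1\rangle,\quad D^\sharp_\theta=i\langle0,2\rangle .$$
Conjugation gives $P^*(p,c)=\overline{P(\bar p,\bar c)}$. The substitution $z\mapsto-z$ shows that $P$ is even in $\theta$ and that $\langle2,-2\rangle=-iD_{-\theta}$. So the Pl\"ucker identities read
\begin{equation}\label{ids}
PP^*=1+D_\theta D_{-\theta},\qquad D_\theta D_\theta^\sharp=1+e^{i\pi\theta}P .
\end{equation}

\begin{lemma}\label{lem:pole}
If $u$ has a pole with data $(p,c,\epsilon)$ and $\theta=\alpha+\epsilon/2$, then $s_1=-\epsilon P$ and $s_3=-\epsilon P^*$.
\end{lemma}

\begin{proof}
The first component of $Y$, divided by $(z-u)^{1/2}$, solves $\psi_{zz}=Q^{(x)}\psi$ with
$$Q^{(x)}=z^4+xz^2-2\alpha z+u'^2-u^4-xu^2+2\alpha u+\frac{u'}u+\frac{u'z}{u(u-z)}+\frac3{4(z-u)^2}.$$
Let $x\to p$ with $x-p$ purely imaginary. By \eqref{cdef}, $Q^{(x)}\to Q$ locally uniformly. Also $Q^{(x)}=z^4+O(1+|z|^2)$ on the rays $\arg z=j\pi/3$, uniformly in $x$.

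Beyond a fixed radius, $|\psi|^2$ is therefore convex on each ray, and the decaying solution has non-increasing modulus. Normalize its Cauchy data at $0$ to have length one. Every limit is then bounded on the ray, and so is a nonzero multiple of $y_j$. Thus the cross-ratios \eqref{cross} converge to those of the $y_j$. Hence $[j,j+3]=\langle j,j+3\rangle$, and \eqref{sdef} gives the claim.
\end{proof}

\section{Asymptotic analysis of the oscillator}\label{sec:wkb}

We write $X\simeq X'$ for $X=X'(1+O(\rho^{-3}))$, and $\hat\E=\hat x^2/4-\hat c$.

\subsection{Liouville--Green approximation}

\begin{lemma}\label{lem:LG}
Let $(p,c)$ be near $(\hat x,\hat c)$, where $\hat x\le0$ and $\hat c\in\mathbb C$.
\begin{itemize}
\item[(i)] If $\hat c\ne0$ and $0\le\arg\hat c\le\pi$, then $P\simeq e^{2\pi i\tilde\nu}$.
\item[(ii)] If $\hat\E>0$, or if $\hat x<0$, $\hat\E\ne0$ and $|\arg\hat\E|\le\frac\pi2$, then $D_\theta\simeq(\E/4)^{-\theta/2}e^{-\pi\tilde b}$.
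\item[(iii)] If $\hat\E\neq0$, $\frac\pi2\le\arg\hat\E\le\frac{3\pi}2$ and $|\arg\hat c|\le\frac\pi6$, then $D^\sharp_\theta\simeq(\E/4)^{\theta/2}e^{\pi\tilde b}$.
\end{itemize}
The right-hand sides are continued from $0<h<1$ according to the stated arguments.
\end{lemma}

\begin{proof}
Call a path from $\mathcal S_j$ to $\mathcal S_l$ \emph{admissible} if $q\ne0$ on it and $\re(\sqrt q\,dz)\ge c_0|\sqrt q\,dz|$ for a continuous branch of the root. For a smooth path this means that $\arg(q\,dz^2)$ stays away from $\pi$. After scaling $z$ by $\rho$, the condition is stable under small changes of the coefficients. In particular it is stable under replacing $q$ by $Q$.

On such a path the Liouville--Green theorem \cite[Ch.~6, Thm.~11.1]{O} applies. It says that $y_j$ and $y_l$ are constant multiples of $Q^{-1/4}\exp(\pm\int\sqrt Q\,dz)$, with corresponding formulas for the derivatives. The relative error is of order $\int|Q^{-1/4}(Q^{-1/4})''dz|=O(\rho^{-3})$. With the same error we may replace $\sqrt Q$ by $\sqrt q-\theta z/\sqrt q$. This gives a leading term for $\langle j,l\rangle$ that is holomorphic in $(p,c)$. It remains to find the paths and to evaluate the leading terms on some open set. We drop the hats when checking admissibility.

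(i) Use the line $z=re^{-i\pi/3}$, $r\in\mathbb R$. On it
\begin{equation}\label{line}
q\,dz^2=\big(r^4+|x|e^{-i\pi/3}r^2+ce^{-2\pi i/3}\big)dr^2 .
\end{equation}
The three terms lie in a cone of opening at most $2\pi/3$ inside $|\arg|\le2\pi/3$, so the line is admissible.

Let $0<h<1$. Take $\sqrt q\sim z^2$, with cuts on the two real intervals where $q<0$. The functions $q^{1/4}$ and $\int_0^z z\,dz/\sqrt q$ are even on the line. Following $y_{-1}$ to $\mathcal S_2$, we obtain
$$y_{-1}\simeq-e^{i\pi\theta-I}z^{-1}e^\vartheta\quad(z\to\infty),\qquad
I=\int_{\infty e^{2\pi i/3}}^{\infty e^{-\pi i/3}}\Big(\sqrt q-z^2-\frac p2\Big)dz .$$
Closing the contour around the right-hand cut gives $I=-2\pi i\nu$ by \eqref{periods}. So $\langle-1,2\rangle\simeq e^{i\pi\theta+2\pi i\nu}$.

(ii) Use the curve $z^2=ir-x/2$, $\re z\ge0$. On it
$$q\,dz^2=\frac{r^2+\E}{4(ir-x/2)}\,dr^2 ,$$
so it is admissible. For $x=0$ it has a corner, at which $\arg(\sqrt q\,dz)$ changes from $\pi/4$ to $-\pi/4$.

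Let $0<h<1$, and evaluate the Wronskian at the real point $z_0=\sqrt{-p/2}$. There $y_{-1}=\bar y_1$, so $D_\theta=\im(\bar y_1y_1')$. On the upper half of the curve
$$y_1\simeq q^{-1/4}e^{\varphi}\Big(\frac{z^2+p/2+\sqrt q}2\Big)^{-\theta/2},\qquad
\varphi'=\sqrt q,\quad \varphi=\frac{z^3}3+\frac{pz}2+o(1).$$
We have $\re\varphi=0$ on the imaginary axis and $\sqrt q<0$ on $(0,A\sqrt m)$. Hence $\re\varphi(z_0)=-\pi b/2$. Since $\sqrt{q(z_0)}=i\sqrt\E$, the formula follows.

(iii) Go from $+\infty$ to $0$ along the real axis, and then along $\arg z=2\pi/3$. On the first part $q=(z^2+x/2)^2-\E$ is nonzero and has nonnegative real part. On the second part \eqref{line} applies. The sign of $\re(\sqrt q\,dz)$ is the same on both sides of the corner, so the path is admissible.

If $\hat x<0$ and $\hat\E$ is small and positive imaginary, all three paths are admissible and $P$ is exponentially small. By \eqref{ids}, the leading terms of $D_\theta$ and $D_\theta^\sharp$ are reciprocal near such a point. Analytic continuation gives (iii).
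\end{proof}

\subsection{Passing the top of the barrier}

Put
$$\gamma_\pm(B)=\frac{\sqrt{2\pi}\,e^{-\pi B/2}}{\Gamma(\frac12\pm iB)},\qquad\text{so that}\qquad\gamma_+\gamma_-=1+e^{-2\pi B}.$$

\begin{prop}\label{P1}
Near any real point with $\hat x\le0$ and $\hat c<\hat x^2/4$, there are holomorphic functions $B=b(p,c)+O(\rho^{-3})$ and $\Theta=\Omega(p,B)+O(\rho^{-3})$ such that
$$P=\gamma_-(B)e^{i\Theta},\qquad P^*=\gamma_+(B)e^{-i\Theta}.$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:LG}(ii), we can define $B=b+O(\rho^{-3})$ by $D_\theta D_{-\theta}=e^{-2\pi B}$. Cauchy's estimates show that $(p,B)$ are coordinates. Let
$$F=\frac{Pe^{-i\Omega(p,B)}}{\gamma_-(B)},\qquad F^*=\frac{P^*e^{i\Omega(p,B)}}{\gamma_+(B)} .$$
Then $FF^*=1$ by \eqref{ids}, and it suffices to prove $F\simeq1$.

Stirling's formula gives $\gamma_-(B)=e^{i(B\ln B-B)}(1+O(1/B))$ for $|\arg B-\frac\pi2|\le\frac{3\pi}4$. The $B$-derivative of $\Omega+B\ln B-B$ is bounded when $|B|\asymp\rho^3$. So if $\hat c\ne0$, Lemma \ref{lem:LG}(i) and \eqref{cont} give $F\simeq1$.

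Now let $\hat c=0$, and consider the disc $|c|\le r\rho^4$ with $r$ small. The same argument gives $F\simeq1$ on the upper half of its boundary. By conjugation, $F^*\simeq1$ on the lower half. Hence $F\simeq1$ on the whole boundary. By the maximum principle, it remains to show that $F$ has no poles in the disc.

The only possible poles are simple and lie at $B=-i(j+\frac12)$, $j=0,1,\dots$, where $PP^*=0$. Since $c=2\sqrt{-p}\,B(1+O(r))+O(\rho^{-2})$, we have $\im c\le-c_0\rho$ at these points. Suppose that $P^*=0$. Then $y(\xi)=y_1(\xi e^{i\pi/4})$ decays as $\xi\to\pm\infty$, and integration by parts gives
$$\int_{\mathbb R}|y'|^2+\big(-\xi^2\re p+\sqrt2\,\theta\xi-\im c\big)|y|^2\,d\xi=0 .$$
For large $\rho$ the bracket is positive, which is a contradiction. So $P=0$, and the singularity of $F$ is removable.
\end{proof}

\subsection{Passing the bottom of the wells}

\begin{prop}\label{P2}
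Near any real point with $\hat x\le0$ and $\hat c>0$, there are holomorphic functions $N=\nu(p,c)+O(\rho^{-3})$ and $L=\Lambda(p,N)+O(\rho^{-3})$ such that
$$P=e^{2\pi iN},\qquad PP^*-1=\frac{2\pi e^{-2L}}{G_\theta(N)} .$$
\end{prop}

\begin{proof}
Lemma \ref{lem:LG}(i) defines $N$. It is even in $\theta$, and $(p,N)$ are coordinates. The quotient $\E/\nu$ is holomorphic, and it is positive at real points. By \eqref{ids} it suffices to prove, for both signs of $\theta$, that
$$F:=\frac{D_\theta}{\sqrt{2\pi}}\Big(\frac\E{4\nu}\Big)^{\theta/2}e^{\Lambda(p,N)}\,\Gamma\Big(N+\frac{1+\theta}2\Big)\simeq1 .$$
For $|N|\asymp\rho^3$, the Stirling and reflection formulas give
$$\sqrt{2\pi}\,N^{N+\theta/2}e^{-N}\simeq
\begin{cases}\Gamma(N+\frac{1+\theta}2),&|\arg N|\le\frac{3\pi}4,\\[2pt]
\Gamma(N+\frac{1+\theta}2)\,(1+e^{i\pi\theta}P),&|\arg N-\pi|\le\frac{3\pi}4.\end{cases}$$
Combine the first line with Lemma \ref{lem:LG}(ii), and the second with Lemma \ref{lem:LG}(iii) and \eqref{ids}. In view of \eqref{cont}, this proves $F\simeq1$ if $\hat\E\ne0$. If $\hat\E=0$, it proves $F\simeq1$ on the circle $|\E|=r\rho^4$ for small $r$. Again it remains to exclude poles inside the circle.

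The only possible poles are simple and lie at $N+\theta/2=-j-\frac12$, $j=0,1,\dots$, where $D_\theta D^\sharp_\theta=0$. We must show that $D_\theta=0$ there. By the identity theorem we may assume that $p$ is real.

Put $z_0=\sqrt{-p/2}$. Since $\E=4z_0N(1+O(r))+O(\rho^{-2})$, we have $\re(\E+2\theta z_0)\le-z_0$ when $r$ is small. For $z\ge0$ it follows that
$$\re Q=(z^2-z_0^2)^2-2\theta(z-z_0)-\re(\E+2\theta z_0)\ge z_0-\theta^2/z_0^2>0 .$$
Suppose that $D_\theta^\sharp=0$. Then $y_2$ decays at $+\infty$, and
$$-\re(\bar y_2y_2')(0)=\int_0^\infty|y_2'|^2+\re Q\,|y_2|^2\,dz>0 .$$
But the ray $\arg z=2\pi/3$ is admissible by \eqref{line}, and the Liouville--Green formula on it gives $y_2'(0)/y_2(0)\simeq\sqrt c$, with positive real part. This contradiction shows that $D_\theta=0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{T1}}

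\begin{lemma}\label{lem:inv}
Let $(x,c)$ be near a real point with $\hat x\le0$ and $\hat c<\hat x^2/4$. Let $B=b(x,c)$, and let $\Psi\in\mathbb C$ have bounded imaginary part. Then there is a solution of \eqref{PII} with
$$s_1=\gamma_-(B)e^{i(\Omega(x,B)-\Psi)},\qquad s_3=\gamma_+(B)e^{-i(\Omega(x,B)-\Psi)},$$
which locally depends holomorphically on $(B,\Psi)$. For bounded complex $y$ it satisfies
$$\chi\Big(\frac{u(x+y/A)}A,\ \ns\Big(\frac{2K\Psi}\pi-y\Big)\Big)=O(\rho^{-3}).$$
\end{lemma}

\begin{proof}
By periodicity we may assume that $\Psi$ is bounded. Use the coordinates $(p,B)$ of Proposition \ref{P1}, with $\epsilon=-1$. By \eqref{der}, \eqref{sizes} and Rouch\'e's theorem, the equation $\Theta(p,B)=\Omega(x,B)-\Psi$ has a simple root
$$p=x+\frac{2K\Psi}{\pi A}+O(\rho^{-4}).$$
By Lemma \ref{lem:pole}, the solution with this pole has the required $s_1$ and $s_3$. The values of $A/\rho$ and $m$ at the pole differ by $O(\rho^{-3})$ from those at $(x,c)$. Now apply Lemma \ref{lem:frozen}(ii), in which $U=-A\ns(A(\,\cdot-p))$.
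\end{proof}

In the range of Theorem \ref{T1} we have $\rho\asymp A$, and $h$ stays away from $1$. Part (a) follows from Lemma \ref{lem:uniq} and Lemma \ref{lem:inv} with $B=\beta$ and $\Psi=\Phi$, because $\sn$ is bounded on the real line.

In part (b) the poles are complex, and they recede from the real axis as $m\to0$. We handle this by Hartogs' theorem. Fix $x$ and allow $\beta$ to be complex. By \eqref{der}, the nome of the elliptic functions is $\mathsf q=\beta e^{\Omega_b}$, where $\Omega$ and $\Omega_b$ are evaluated at $(x,\beta)$. For $\xi\eta=\mathsf q$ put
\begin{equation}\label{xieta}
s_1=\frac{Me^{i(\Omega-\pi/4)}}{\Gamma(1-i\beta)}\,\xi,\qquad
s_3=\frac{Me^{-i(\Omega-\pi/4)}}{\Gamma(1+i\beta)}\,\eta,\qquad
M=\sqrt{2\pi}\,e^{-(\pi\beta+\Omega_b)/2}.
\end{equation}
Then $s_1s_3=1-e^{-2\pi\beta}\ne1$. Our real solution corresponds to $\xi=\bar\eta=\sqrt{\mathsf q}\,e^{-i\Phi}$. The Fourier series of $\sn$ shows that the main term in \eqref{T1b} is
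$$W(\xi,\eta)=\frac\pi{iK}\sum_{j\ge0}\frac{\eta^{2j+1}-\xi^{2j+1}}{1-(\xi\eta)^{2j+1}} .$$
Since $\ns(y\pm iK')=\sqrt m\sn y$, we also have $W=\ns(2K\Psi/\pi)$ whenever $e^{-i\Psi}=\xi$ or $e^{i\Psi}=\eta$.

Suppose that $\xi$ is bounded away from zero. By \eqref{sizes}, the data \eqref{xieta} are those of Lemma \ref{lem:inv} with $B=\beta+i/2$ and $e^{-i\Psi}\simeq\xi$. If $\eta$ is bounded away from zero, the same holds with $B=\beta-i/2$ and $e^{i\Psi}\simeq\eta$. In both cases, provided $|\xi|$ and $|\eta|$ are at most a constant less than $1$, we obtain
\begin{equation}\label{W}
u(x)/A=W(\xi,\eta)+O(\rho^{-3}).
\end{equation}
This proves (b) when $\mathsf q\ge r^2$, for any fixed $r>0$.

Take $r$ small, so that $\beta/t$ is a holomorphic function of $\mathsf q$ for $|\mathsf q|<4r^2$. We have constructed a solution for each $(\xi,\eta)$ in the shell $r/2<\max(|\xi|,|\eta|)<2r$. By Lemma \ref{lem:uniq}, its Cauchy data $(u(x),u'(x))$ are single-valued and holomorphic there. By Hartogs' theorem they extend to the bidisc. The identities \eqref{xieta} persist, because $s_1$ and $s_3$ are entire functions of the Cauchy data. The estimate \eqref{W} persists by the maximum principle. Lemma \ref{lem:uniq} now gives (b) for $\mathsf q<r^2$. \qed

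\subsection{Proof of Theorem \ref{T2}(a)}

We may assume that $\delta$ is small and that $\mathcal R$ is not empty. Then $\kappa=|s|^2-1$ is small. The function $v$ satisfies
\begin{equation}\label{veq}
v''=2v^3-v-\frac{v'}\tau-\frac{2\alpha}{3\tau}+\frac v{9\tau^2}.
\end{equation}
To a node $x_*$ we attach a number $c_*$, equal to \eqref{cdef} at a pole and to $u'(x_*)^2$ at a zero. To $x_n$ we attach the number $c_n$ with $\nu(x_n,c_n)=\nu_n$. Let $h_*$ and $h_n$ be the corresponding values of $h$.

\medskip\noindent\emph{Step 1: in $\mathcal R$ we have $h_*,h_n\ge\delta'$, for some $\delta'>0$ depending only on $\delta$.}
If $h_n\le\frac12$, then Stirling's formula turns \eqref{xn} into $b(x_n,c_n)=\beta+O(1/t)$. At a pole with $h_*\le\frac12$, Proposition \ref{P1} gives $b(x_*,c_*)=\beta+O(1/t)$. Since $\beta\ge\delta t$, the claim follows in these two cases.

For a zero, note that by \eqref{veq}
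$$\frac d{d\tau}\Big(v'^2+v^2-v^4+\frac{4\alpha v}{3\tau}\Big)\le\frac C{\tau^2}$$
as long as $|v|,|v'|\le\frac12$. If $h_*=4v'^2<\delta'$ at the zero and $t_0$ is large, then $|v|\le2\sqrt{\delta'}$ for all later $\tau$. For small $\delta'$ this contradicts Theorem \ref{T1} on the period following $t=\beta/\delta$.

So we may work near points with $\hat c>0$. At the real points there, $b\ge c_0\rho^3$.

\medskip\noindent\emph{Step 2: the equation for the poles.}
Put $N_n=\nu_n+\ln|s|/(2\pi i)$. By Proposition \ref{P2} and Lemmas \ref{lem:uniq} and \ref{lem:pole}, a triple $(p,c,\epsilon)$ in this region is the data of a pole of $u$ if and only if, for some $n$,
\begin{equation}\label{exact}
\epsilon=\epsilon_n,\qquad N=N_n,\qquad e^{-2L}=\frac\kappa{2\pi}G_\theta(N_n).
\end{equation}
We now replace $N_n$ by $\nu_n$, for $\im p=O(1/\rho)$. Let $\Delta(N)$ be the distance from $N$ to the poles of $G_\theta$, truncated at $1$. For $\re N=\nu_n$ and $|\im N|\le1$, the Stirling and reflection formulas give
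$$|G_\theta(N)|^{-1}\le C\Delta(N)\,e^{-2(\nu_n\ln|\nu_n|-\nu_n)},\qquad
\Big|\frac{G_\theta'(N)}{G_\theta(N)}\Big|\le\frac{C\ln\rho}{\Delta(N)} .$$
Since $b\ge c_0\rho^3$, equation \eqref{exact} implies $|\kappa|\le e^{-c_0\rho^3}\Delta(N_n)$. In the same way, \eqref{xn} implies $|\kappa|\le e^{-c_0\rho^3}\Delta(\nu_n)$. Also $|N_n-\nu_n|\le|\kappa|$. So under either assumption $G_\theta(N_n)\simeq G_\theta(\nu_n)$, and on the curve $N=N_n$ the last equation in \eqref{exact} takes the form
\begin{equation}\label{approx}
\lambda_n=\exp\big(-2\Lambda(p,\nu_n)+O(\rho^{-3})\big).
\end{equation}
The error term is holomorphic in $p$.

\medskip\noindent\emph{Step 3: the nodes.}
Let $\omega=-2\pi i\nu_c$, which equals $iK'/A$ for $0<h<1$. By \eqref{der}, $2\Lambda_x\omega=-i\pi$. The autonomous solution with $U(x_0)=0$ and $U'(x_0)=\epsilon\sqrt c$ has a pole with residue $\epsilon$ at $x_0+\omega$. For $0<h<1$ this follows from $\sqrt m\sn y=\ns(y-iK')$, and it extends to all $c>0$ by analyticity.

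Let $x_*\in\mathcal R$ be a node. If it is a pole, put $p=x_*$. If it is a zero, Lemma \ref{lem:frozen} provides a pole $p=x_*+\omega+O(\rho^{-4})$ with residue $\sgn u'(x_*)$. In both cases $p$ determines a label $n$, and \eqref{approx} gives
$$\lambda_n\simeq\pm e^{-2\Lambda(x_*,\nu_n)},$$
with the plus sign for a pole and the minus sign for a zero. By \eqref{sizes}, $x_n$ exists and $x_*=x_n+O(\rho^{-4})$. Note that $\rho^{-4}=O(x_n^{-2})$.

Conversely, let $x_n\in\mathcal R$. By Rouch\'e's theorem, \eqref{approx} has a root within $O(\rho^{-4})$ of $x_n$ if $\lambda_n>0$, and within $O(\rho^{-4})$ of $x_n+\omega$ if $\lambda_n<0$. This root is a pole of $u$. By Lemma \ref{lem:frozen}, $u$ has a pole, respectively a simple zero, at $x_n+O(\rho^{-4})$, and no other zero or pole within distance $c_0/\rho$. Since $u$ is real, this point is real.

\medskip\noindent\emph{Step 4: the order of the labels.}
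Put $H_j(x)=2\Lambda(x,\nu_j)+\ln|\lambda_j|$, which decreases in $x$. If $\lambda_j$ is finite, then so is $\lambda_{j+1}=(\nu_j+\frac14-\frac12\epsilon_j\alpha)\lambda_j$. Whenever $(x,\nu_j)$ corresponds to $h\ge\delta'/2$, we have
$$H_{j+1}-H_j=\Lambda_\nu(x,\nu_j)+\ln\big|\nu_j+\tfrac14-\tfrac12\epsilon_j\alpha\big|+O(1/t)<0 .$$
For large $|\nu_j|$ the inequality follows from \eqref{der}, because $b_c/\nu_c=-\sqrt2f'(h)/f'(1-h)\le-c_0$. For bounded $\nu_j$ it follows from $\Lambda_\nu=-\ln t+O(1)$.

Let $n<n'$ be labels of nodes in $\mathcal R$. Then $H_j(x_{n'})>0$ for $n\le j<n'$, so $x_n>x_{n'}$. Also $H_{n+1}(x_n)<0$. So if $n'>n+1$, then $x_{n+1}$ exists and lies between $x_{n'}$ and $x_n$. By the separation noted in Step 3, the nodes are in the same order as the $x_n$. Hence consecutive nodes have consecutive labels. \qed

\subsection{Proof of Theorem \ref{T2}(b)}

Theorem \ref{T1} gives a node at $t=\beta/\delta+O(1)$ beyond $\mathcal R$. So $\tau_+$ exists, and part (a) applies to it with $\delta/2$ in place of $\delta$. Let $h_\pm\ge\delta'$ be the values of $h_*$ at $\tau_\pm$. By symmetry we may assume that $v>0$ between the nodes.

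A solution of $V'^2=V^4-V^2+h/4$ has consecutive nodes of the same kind if $h<1$, and of different kinds if $h>1$. Their distance is, respectively,
$$\pi f'(h)\qquad\text{or}\qquad\int_0^\infty(V^4-V^2+h/4)^{-1/2}dV .$$
In each case the distance has nonzero $h$-derivative and tends to infinity as $h\to1$. So $V$ is unique. Let $\ell=\tau_+-\tau_-$, with $\tau_0$ in place of $\tau_-$ if there is no node. Let $\ell_0$ be a large constant.

\medskip\noindent\emph{Short intervals: $\ell\le\ell_0$.}
If $\tau_-$ does not exist, then $\tau\le\tau_0+\ell_0$ and the estimate is trivial. Otherwise $h_+$ stays away from $1$, by Lemma \ref{lem:frozen}. That lemma, applied at the node $\tau_+$, approximates $u$ on the whole interval by an autonomous solution $U$.

The interval has $x$-length of order $1/\rho$. On it $\sqrt{-x}$ is constant up to a relative error $O(\varepsilon)$, where $\varepsilon=1/(\rho|x|)\ge c_0\rho^{-3}$. So the node spacing of $U$, measured in $\tau$, is $\ell(1+O(\varepsilon))$. It follows that $V$ exists and has $h=h_+(1+O(\varepsilon))$. This is uniform as $h_+\to\infty$, where the spacing behaves like a multiple of $h^{-1/4}$. Thus $\chi(u/\rho,\sqrt{-x}\,V/\rho)=O(\varepsilon)$. Multiplication by $\rho/\sqrt{-x}$ gives $\chi(v,V)=O(1/t)$.

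\medskip\noindent\emph{Long intervals: $\ell>\ell_0$.}
Now $V$ exists, and its parameter $h$ and the numbers $h_\pm$ are all close to $1$. Let $J$ be the interval with a piece of length $R$ removed from each end. We choose $R$ large first, then $\ell_0$, and then $t_0$.

The only real autonomous solutions with no poles and no simple zeros are the constants $0$ and $\pm1/\sqrt2$. Also, by Lemma \ref{lem:frozen}, large Cauchy data produce a node nearby. So by compactness $(v,v')$ is close to one of the three equilibria at every point of $J$. At $\tau_+-R$ this equilibrium is $1/\sqrt2$, and by continuity it is the same on all of $J$. This also holds for $V$. By \eqref{veq}, the difference $y=v-V$ satisfies
\begin{equation}\label{lin}
y''=a(\tau)y+O(1/\tau),\qquad a=2(v^2+vV+V^2)-1\ge1\quad\text{on }J .
\end{equation}

We next find boundary conditions for $y$. Let $V_h(r)$, $r>0$, be the positive autonomous solution with a node of the given kind at $r=0$. The function $w=\partial_hV_h|_{h=1}$ satisfies $V_1'w'-V_1''w=\frac18$, so $w'/w\to\sqrt2$ as $r\to\infty$. By Lemma \ref{lem:frozen}, at distance $R$ from $\tau_\pm$ the function $v$ and its derivative agree with those of $V_{h_\pm}$ up to $O(1/\tau)$. Hence at the ends of $J$ the inward derivative of $y$ satisfies
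\begin{equation}\label{robin}
\partial y=\mu_\pm y+O(1/\tau),\qquad 1\le\mu_\pm\le2 .
\end{equation}
If $\tau_-$ does not exist, we use instead the trivial bound $y=O(1/\tau)$ at the fixed point $\tau_0+R$.

For large $C$, the functions $Z=C/\tau\pm y$ satisfy $Z''\le aZ$ on $J$ by \eqref{lin}. At each end they satisfy $\partial Z\le\mu_\pm Z$ by \eqref{robin}, or $Z\ge0$. So they have no negative minimum, and $|y|\le C/\tau$ on $J$. Since $w(R)\ne0$, this gives $h_\pm-h=O(1/\tau_\pm)$. Lemma \ref{lem:frozen} then extends the estimate to the removed pieces next to the nodes. On $[\tau_0,\tau_0+R]$ the estimate is trivial. \qed

\subsection{Proof of Theorem \ref{T3}}

We first match the normalization \eqref{sdef} with that of the introduction.

\begin{lemma}\label{lem:ident}
For $u(x;\alpha,k)$ we have $s=-\sin\pi\alpha-ik$.
\end{lemma}

\begin{proof}
By analyticity in $k$, we may assume that $|k|>|\cos\pi\alpha|$. Where the sine in \eqref{Hu} is at least $\frac12$, formulas \eqref{Hu} and \eqref{veq} give $v'^2-v^4+v^2\to0$. By Lemma \ref{lem:frozen} there are real poles $p\to-\infty$ with $c/p^2\to0$. Proposition \ref{P1} then gives $|s|>1$, so \eqref{fixed} holds. Comparing its phase with that of \eqref{Hu} identifies $|s|$ and $\arg s$.
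\end{proof}

Next we show that no pole enters from $+\infty$ as $(\alpha,k)$ varies. Fix $X\ge1$. For $x\geq X$, the $u$-derivative of the right-hand side of \eqref{PII} is at least $1$. By the comparison principle, with barriers $\pm C/x$, there is a unique bounded solution on $[X,\infty)$ with any prescribed real value $u(X)=u_0$. It is $O(1/x)$ and depends continuously on $(\alpha,u_0)$.

The difference of two bounded solutions solves an equation $y''=(x+O(x^{-2}))y$. So it is either zero or asymptotic to a nonzero multiple of $\Ai$. By \eqref{plus}, every bounded solution is therefore one of the $u(x;\alpha,k)$. By Lemma \ref{lem:ident}, the injective map $(\alpha,u_0)\mapsto(\alpha,k)$ is continuous, so it is a homeomorphism onto an open set. Since $X$ is arbitrary, $u(x;\alpha,k)$ depends continuously on $(\alpha,k)$, and its real poles are bounded above locally uniformly.

Now let $(\alpha,k)$ vary in the connected set $k>|\cos\pi\alpha|$, on which the chosen branch of $\Phi$ is continuous. Note that $\Phi$ decreases in $x$. By Lemma \ref{lem:inv}, the successive real poles in the range of Theorem \ref{T1} satisfy $\Phi=j\pi+O(A^{-3})$ for successive integers $j$. So there is an integer $n_0(\alpha,k)$ such that
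$$\Phi(p_n)=(n+n_0)\pi+O(A^{-3})$$
in that range. Poles are simple, so real poles can neither collide nor leave the real axis. Therefore $n_0$ and the sequence of residues are locally constant, and hence constant.

To evaluate them, take $\alpha=0$ and let $k\downarrow1$. The Hastings--McLeod solution $u(x;0,1)$ has no real poles \cite{HM}. So for $k$ close to $1$ there are no poles to the right of $\mathcal R$. Here
$$\nu_n=\frac{2n-1}4,\qquad \lambda_n=\frac{k^2-1}{2\pi}\,\Gamma\Big(\frac n2\Big)\Gamma\Big(\frac{n+1}2\Big).$$
Thus $\lambda_n$ is finite exactly for $n\ge1$, and then it is positive. By \eqref{small}, $x_1$ corresponds to $t\sim\beta/\beta_*$, so it lies in $\mathcal R$ when $\delta$ is small. By Theorem \ref{T2}(a), as long as $p_n$ is in $\mathcal R$ it has label $n$ and residue $(-1)^{n+1}$.

Where the ranges of the two theorems overlap, Stirling's formula gives $b(x_n,c_n)=\beta+O(1/t)$, and then
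$$\Phi(p_n)=2\pi\nu_n-\arg s+O(1/t)=n\pi+O(1/t).$$
So $n_0=0$, and \eqref{T1a} gives the residues of the remaining poles. The last assertion of the theorem follows from \eqref{small}. \qed

\end{document}
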